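\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\def\C{{\mathbb C}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\tX{\widetilde X}
\def\one{{\bf 1}}
\def\cMa{c_{\rm Ma}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{\bf Failure of positivity for Mather classes\\ of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chern--Mather class of a Schubert variety in a cominuscule space is a
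nonnegative combination of Schubert classes. We show that this property does
not extend to general flag manifolds, even in type $A$. We construct Schubert
varieties in six-step flag manifolds whose Mather classes are given by an exact
formula with two terms. One term comes from a resolution. The other is negative
and is proportional to the number of solutions of a Schubert problem on a
Grassmannian. It follows that in every classical type of large rank $m$ there is
a Mather class with a coefficient smaller than $-e^{cm^2}$ in each dimension up
to $cm^2/\log m$, for an absolute constant $c>0$.
\end{abstract}

\noindent{\small {\it Mathematics Subject Classification.} 14C17, 14M15, 14N15, 32S60.\\
{\it Key words and phrases.} Schubert varieties, Mather classes, Euler
obstruction, characteristic cycles, quiver Grassmannians, positivity.}

\section{Introduction}

This paper concerns the {\it signs} of the coefficients in the Schubert expansion
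\begin{equation}\label{exp}
\cMa(X_w)=\sum_u a_{w,u}\,[X_u]
\end{equation}
of the Chern--Mather class of a Schubert variety $X_w\subset G/P$. MacPherson's
theory \cite{Mac} attaches two basic classes to a singular variety: the Mather
class and the Chern--Schwartz--MacPherson (CSM) class. The CSM classes of
Schubert cells are effective. This was proved for Grassmannians by Huh \cite{Huh},
and for every $G/P$ by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}.

Mather classes of Schubert varieties in Grassmannians were computed by Jones
\cite{Jo}. Mihalcea and Singh \cite{MS1} conjectured positivity in (\ref{exp})
for all cominuscule spaces, and proved it in most classical cases, using
\cite{BFL} and \cite{BF}. The Lagrangian Grassmannian was treated by LeVan and
Raicu \cite{LR}, and the two exceptional spaces in \cite{MS2}. As far as we know,
it has remained open whether Mather classes, like CSM classes, are effective in
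{\it every} flag manifold, or at least in every flag manifold of type $A$.

We answer both questions in the negative. For each integer $a\ge1$ we define a
Schubert variety $X$ in the manifold of flags of dimensions $2a,4a,\dots,12a$ in
$\C^{17a}$, a resolution $\pi:\tX\to X$, and a smooth Schubert variety
$Y\subset X$. We prove that
$$
\cMa(X)=\pi_*\big(c(T\tX)\cap[\tX]\big)-C_a\cdot c(TY)\cap[Y]\,,
$$
where $C_a$ is a Schubert intersection number on $\Gr(2a,5a)$
(Theorem \ref{formula}). For $a\ge100$ the coefficient of the class of a point is
negative, and for large $a$ the same happens in a long range of dimensions
(Theorem \ref{main}). The counterexamples pass to complete flag manifolds of all
classical types (Corollary \ref{classical}).

The resolutions used in \cite{BFL} and \cite{Jo} give irreducible characteristic
cycles, whereas ours gives a cycle with two components. Reducible characteristic
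cycles in type $A$ were discovered by Kashiwara and Saito \cite{KaSa}. The idea
of placing a large Schubert number in the normal bundle of a fiber of a
resolution is due to Williamson \cite{Wi}, who used it to produce torsion. Such
information at one point is not sufficient here. A coefficient in (\ref{exp})
receives contributions from many strata, and these may have either sign.

The main work is therefore to control {\it all} the strata of $X$. We do this by
bounding the dimension of the space of vectors tangent to the fibers of $\pi$
(Theorem \ref{tech} in Section \ref{tangent}). The bound rests on a dimension
count for representations of quivers in the style of Schofield \cite{Sch}.

Section \ref{facts} collects the facts on Euler obstructions that we use. The
variety $X$ is defined in Section \ref{variety}. In Section \ref{slice} we
describe it near a general point of $Y$, where Kleiman transversality produces
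the number $C_a$. The formula for $\cMa(X)$ is proved in Section \ref{class}.
In Section \ref{bounds} we estimate its two terms, and in Section \ref{neg} we
draw the conclusions.

\section{Some facts on Euler obstructions}\label{facts}

All varieties are complex. We write $\Eu_V$ for the local Euler obstruction of a
variety $V$. For a proper map $\pi$, the function $\pi_*\one$ sends a point to
the Euler characteristic of its fiber. MacPherson's transformation $c_*$, from
constructible functions to homology, commutes with proper push-forward and
satisfies $c_*(\Eu_V)=\cMa(V)$. If $V$ is smooth, then $\Eu_V=\one_V$ and
$\cMa(V)=c(TV)\cap[V]$; see \cite{Mac}.

Let $V_0$ be an irreducible cone of positive dimension in a vector space, and let
$\xi$ be a general linear form. The formula of Brasselet, L\^e and Seade
\cite{BLS} expresses $\Eu_{V_0}(0)$ as the Euler integral of $\Eu_{V_0}$ over the
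complex link. After rescaling it reads
\begin{equation}\label{link}
\Eu_{V_0}(0)=\int_{\{\xi=1\}}\Eu_{V_0}\,d\chi\,.
\end{equation}

Let $\cF=G/P$ and let $B\subset G$ be a Borel subgroup. We denote the Schubert
cells, that is the $B$-orbits, by $\Omega_u$, and their closures by $X_u$. Let
$\pi:M\to\cF$ be a $B$-equivariant morphism from an irreducible smooth projective
variety. The function $\pi_*\one$ is $B$-invariant, so there are unique integers
$n_u$ such that
\begin{equation}\label{nu}
\pi_*\one=\sum_u n_u\Eu_{X_u}.
\end{equation}
For a locally closed subset $S\subset\cF$, set
$$
\cT(S):=\{(z,\theta):\ \pi(z)\in S,\ \theta\in\ker d\pi_z\}\,.
$$

\begin{lemma}\label{crit}
If $n_u\ne0$, then $\dim\cT(\Omega_u)\ge\dim M$.
\end{lemma}
\proof By Kashiwara's index formula, $\pm n_u$ is the multiplicity of the
conormal variety of $X_u$ in the characteristic cycle of $R\pi_*\C_M$ (see
\cite{Gi}). This cycle is supported on the microsupport. By
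\cite[Proposition 5.4.4]{KS}, the microsupport is contained in the set of pairs
$(\pi(z),\xi)$ with $\xi\circ d\pi_z=0$. Hence, if $n_u\neq0$, the set
$$
\Lambda=\{(z,\xi):\ \pi(z)\in\Omega_u,\ \xi\in T^*_{\pi(z)}\cF,\ \xi\circ d\pi_z=0\}
$$
has dimension at least $\dim\cF$. Over the locus where $d\pi$ has rank $k$, the
fibers of $\Lambda$ have dimension $\dim\cF-k$ and those of $\cT(\Omega_u)$ have
dimension $\dim M-k$. Therefore
$\dim\cT(\Omega_u)-\dim M=\dim\Lambda-\dim\cF\ge0$.\qed

\begin{example}\rm
By \cite{AMSS}, the class $\cMa(X_w)$ is effective whenever $\Eu_{X_w}\ge0$. The
converse is false. The Schubert surface in the adjoint variety of type $G_2$ is
the cone over a twisted cubic. By (\ref{link}), its Euler obstruction at the
vertex is $2-3=-1$. Its Mather class differs from its CSM class only in dimension
zero, where the coefficient is $2-1=1$. So this Mather class is effective.
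\end{example}

\section{The Schubert variety $X$ and its resolution}\label{variety}

Fix $a\ge1$, and put $n=17a$ and $N=\C^n$. Let $E_i$ be the span of the first
$2ai$ basis vectors, for $0\le i\le6$, and put $H=E_6$. Thus $\dim H=12a$ and
$\dim N/H=5a$. From now on, $B$ is the group of invertible upper triangular
matrices and
$$
\cF=\{F_1\subset\dots\subset F_6\subset N:\ \dim F_i=2ai\}\,.
$$
The subvariety
$$
Y:=\{F_\bullet\in\cF:\ F_6=H\}
$$
is a flag manifold of $H$. It is a smooth Schubert variety of dimension $60a^2$.

Let $\tX$ be the variety of tuples $(A_\bullet,A'_\bullet,L,F_\bullet)$, where
$F_\bullet\in\cF$, the subspace $L\subset N$ has dimension $14a$, and
$$
A_1\subset\dots\subset A_6=K=A'_6\supset\dots\supset A'_1
$$
are subspaces with $\dim A_i=\dim A'_i=ai$, subject to the conditions
\begin{equation}\label{inc}
A_i\subset E_i\,,\qquad A'_i\subset F_i\,,\qquad H+F_6\subset L\,.
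\end{equation}
This is a variety of filtered quiver representations, of the kind used by
Reineke \cite{Re} to resolve orbit closures. It is a tower of Grassmann bundles.
Indeed, with $A_0=0$ and $F_7=L$, we choose successively:
\begin{itemize}
\item $A_i/A_{i-1}\subset E_i/A_{i-1}$, a point of $\Gr(a,(i+1)a)$, for $i=1,\dots,6$;
\item the flag $A'_\bullet$ in $K$;
\item $L/H\subset N/H$, a point of $\Gr(2a,5a)$;
\item $F_i/A'_i\subset F_{i+1}/A'_i$, a point of $\Gr(ia,(i+2)a)$, for $i=6,\dots,1$.
\end{itemize}
Hence $\tX$ is irreducible, smooth and projective, with
\begin{equation}\label{dim}
\dim\tX=21a^2+15a^2+6a^2+42a^2=84a^2
\end{equation}
and
\begin{equation}\label{euler}
\chi(\tX)=\frac{(7a)!}{(a!)^7}\cdot\frac{(6a)!}{(a!)^6}\cdot\binom{5a}{2a}
\cdot\prod_{i=1}^6\binom{(i+2)a}{2a}\,.
\end{equation}
The projection $\pi:\tX\to\cF$ is $B$-equivariant. Its image
$$
X:=\pi(\tX)
$$
is closed, irreducible and $B$-stable, so it is a Schubert variety.

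\section{A Schubert problem in the normal slice}\label{slice}

Let $Y^\circ\subset Y$ be the set of flags $G_\bullet$ opposite to $E_\bullet$ in
$H$, that is, with $E_i\cap G_{6-i}=0$ for $1\le i\le5$. Let $U$ be the unipotent
radical of the stabilizer of $E_\bullet$ in $GL(H)$. It acts simply transitively
on $Y^\circ$, and $Y^\circ$ is the open Schubert cell of $Y$.

Let $N'$ be the coordinate complement of $H$ in $N$. We regard $U$ as a subgroup
of $B$ acting trivially on $N'$. Fix $G_\bullet\in Y^\circ$, and put
$$
R_i=E_i\cap G_{7-i}\,,\qquad V=\Hom(H,N')\,.
$$
Then $H=R_1\oplus\dots\oplus R_6$ and $\dim R_i=2a$. We embed $V$ in $\cF$ by
sending $\varphi$ to the flag of graphs of the restrictions $\varphi|_{G_i}$.
The action of $U$ identifies $U\times V$ with an open subset of $\cF$, which
meets $Y$ in $U\times\{0\}=Y^\circ$. The map $\pi$ is a product along $U$ over
this open set.

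Consider the variety
$$
Z=\prod_{i=1}^6\Gr(a,R_i)\times\Gr(2a,N')\,,
$$
with points $(K_1,\dots,K_6,S)$, and the vector bundle
$$
\cE=\bigoplus_{i=1}^6\Hom(R_i/K_i,S)\ \subset\ Z\times V\,.
$$
We have $\dim Z=\operatorname{rank}\cE=12a^2$.

\begin{lemma}\label{local}
There is a bijective morphism $\cE\to\pi^{-1}(V)$ over $V$. The map
$\pi:\tX\to X$ is birational, and $Y\subsetneq X$.
\end{lemma}
\proof Take a point of $\tX$ over $\varphi\in V$. Then
$K\subset H\cap F_6=\ker\varphi$ and $A'_j\subset H\cap F_j\subset G_j$. The
space $K_i:=A_i\cap A'_{7-i}$ lies in $R_i$ and has dimension at least
$ai+a(7-i)-6a=a$. The sum of the $K_i$ is direct and lies in $K$. So
$\dim K_i=a$ for all $i$, and
$$
A_i=K_1\oplus\dots\oplus K_i\,,\qquad A'_j=K_{7-j}\oplus\dots\oplus K_6\,.
$$
Moreover, $L=H\oplus S$ for a unique $S\in\Gr(2a,N')$, which contains the image
of $\varphi$. Conversely, every point of $\cE$ defines a point of $\tX$ by these
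formulas.

At a general point of $\cE$, the kernel of $\varphi|_{R_i}$ is exactly $K_i$ and
the image of $\varphi$ is exactly $S$. The fiber of $\pi$ over such a $\varphi$
is a single point. Hence $\pi$ is birational. Finally, $0\in\pi(\tX)$ gives
$Y\subset X$, and $\dim Y<\dim X$.\qed

Let $\sigma_{(a^a)}$ be the Schubert class of the square partition. Set
\begin{equation}\label{Ca}
C_a:=\int_{\Gr(2a,5a)}\sigma_{(a^a)}^{\,6}\,.
\end{equation}
A linear form $\xi$ on $V$ defines a section of $\cE^*$. Denote its zero set by
$Z_\xi$.

\begin{lemma}\label{zeros}
For general $\xi$, the set $Z_\xi$ consists of $C_a$ points.
\end{lemma}
\proof Using the trace pairing, write $\xi=(\xi_1,\dots,\xi_6)$ with
$\xi_i:N'\to R_i$. Then $Z_\xi$ is given by the conditions
$\xi_i(S)\subset K_i$. The kernels of the $\xi_i$ are six general subspaces of
dimension $3a$. For a given $S$, a suitable $K_i$ exists if and only if
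$\dim(S\cap\ker\xi_i)\ge a$. This is a Schubert condition of class
$\sigma_{(a^a)}$. By Kleiman's theorem \cite{Kl}, the six Schubert varieties meet
transversally in $C_a$ points, and $\dim(S\cap\ker\xi_i)=a$ at each of them.
There $K_i=\xi_i(S)$ is determined by $S$.\qed

\section{Tangent vectors to the fibers of the resolution}\label{tangent}

The following theorem is the technical core of the paper. The sets $\cT(S)$ refer
to the map $\pi:\tX\to\cF$.

\begin{theorem}\label{tech}
If $\dim\cT(\Omega_u)\ge\dim\tX$, then $X_u=X$ or $X_u=Y$.
\end{theorem}

We first need a dimension count, which is a variant of the one in \cite{Sch}.
Let $\Gamma$ be a quiver without oriented cycles, with Euler form
$$
\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j\,.
$$
Let $\omega=\alpha+\beta$ be a sum of two dimension vectors, and let
$\Rep_\omega$ be the affine space of representations on fixed vector spaces $M_i$
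of dimensions $\omega_i$. For a vector $\gamma$ with
$0\le\gamma_i\le\min(\alpha_i,\beta_i)$, let $T_\gamma$ be the variety of triples
$(M,\cK,\theta)$. Here $M\in\Rep_\omega$, $\cK\subset M$ is a subrepresentation
of dimension $\alpha$, and $\theta:\cK\to M/\cK$ is a morphism of
representations with $\operatorname{rank}\theta_i=\gamma_i$. Write $T_\gamma(M)$
for the fiber over $M$, and $O_M$ for the set of representations isomorphic to $M$.

\begin{lemma}\label{quiver}
The variety $T_\gamma$ is irreducible. If $T_\gamma(M)\ne\emptyset$, then
$$
\dim T_\gamma(M)-\codim O_M\ \le\
2\langle\alpha,\beta\rangle-\langle\alpha-\gamma,\beta-\gamma\rangle\,,
$$
with equality only if the preimage of $O_M$ is dense in $T_\gamma$.
\end{lemma}
\proof The subspaces $\cK_i\subset M_i$ together with the linear maps $\theta_i$
of rank $\gamma_i$ form an irreducible variety of dimension
$$
\sum_i\big(2\alpha_i\beta_i-(\alpha_i-\gamma_i)(\beta_i-\gamma_i)\big)\,.
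$$
Fix these data and an arrow $i\to j$. The requirement that $M_i\to M_j$ send
$\cK_i$ into $\cK_j$ imposes $\alpha_i\beta_j$ linear conditions. The induced
maps $k:\cK_i\to\cK_j$ and $q:M_i/\cK_i\to M_j/\cK_j$ are then arbitrary. The
linear map
$$
(k,q)\mapsto\theta_jk-q\theta_i\in\Hom(\cK_i,M_j/\cK_j)
$$
has cokernel $\Hom(\ker\theta_i,\operatorname{coker}\theta_j)$. Its vanishing
therefore imposes $\alpha_i\beta_j-(\alpha_i-\gamma_i)(\beta_j-\gamma_j)$ further
conditions. So $T_\gamma$ is a vector bundle over an irreducible variety, and
$$
\dim T_\gamma=\dim\Rep_\omega+2\langle\alpha,\beta\rangle
-\langle\alpha-\gamma,\beta-\gamma\rangle\,.
$$
The preimage of $O_M$ has dimension $\dim O_M+\dim T_\gamma(M)$, and the lemma
follows.\qed

\noindent{\bf Proof of Theorem \ref{tech}}

\smallskip

\noindent{\it Step 1: a stratification.} For $F_\bullet\in\cF$, put $F_0=0$,
$W=H\cap F_6$ and $d=12a-\dim W$. For $1\le i\le6$, define nonnegative integers
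$$
x_i=2a-\dim\frac{E_i\cap W}{E_{i-1}\cap W}\,,\qquad
y_i=2a-\dim\frac{F_i\cap W}{F_{i-1}\cap W}\,.
$$
Then $\sum x_i=\sum y_i=d$. If $F_\bullet\in X$, then $d\le2a$, because
$H+F_6\subset L$. We shall use the notation
$$
\lambda(x)=\sum_i(i-1)x_i\,,\qquad e(x)=\sum_{i<j}x_ix_j\,.
$$
Let $\Sigma\subset\cF$ be the locus with given $x$ and $y$. The subspaces
$W\subset H$ of type $x$ form a subset of $\Gr(12a-d,H)$ of codimension
$$
\sum_{i<j}(2a-x_i)x_j=2a\lambda(x)-e(x)\,.
$$
Given $W$, the space $F_6$ depends on $5ad$ parameters. Given $W$ and $F_6$, the
flags of type $y$ have codimension $2a\lambda(y)-e(y)$ in a flag manifold of
dimension $60a^2$. Thus
\begin{equation}\label{sigma}
\dim\Sigma=60a^2+d(17a-d)-2a\big(\lambda(x)+\lambda(y)\big)+e(x)+e(y)\,.
\end{equation}

Let $\Gamma$ be the quiver
$$
1\to2\to\dots\to5\to6\leftarrow5'\leftarrow\dots\leftarrow2'\leftarrow1'\,,
$$
where we also write $6'$ for $6$. The spaces $E_i\cap W$ at the vertices $i$ and
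$F_i\cap W$ at the vertices $i'$ form a representation $\cW$ of $\Gamma$. Its
dimension vector is $\omega=2\alpha-\nu$, where
$$
\alpha_i=\alpha_{i'}=ai\,,\qquad \nu_i=x_1+\dots+x_i\,,\qquad
\nu_{i'}=y_1+\dots+y_i\,.
$$
Let $\Sigma_M\subset\Sigma$ be the $B$-stable locus where $\cW\cong M$. If it is
nonempty, then
\begin{equation}\label{codim}
\codim(\Sigma_M,\Sigma)=\codim(O_M,\Rep_\omega)\,.
\end{equation}
Indeed, the isomorphism class of $\cW$ is the relative position of two flags in
$W$. The representations with injective arrows form an open subset of
$\Rep_\omega$, which is a principal bundle over the product of the two flag
manifolds of $W$. On the other hand, for fixed $W$ and $F_6$, the map
$F_\bullet\mapsto F_\bullet\cap W$ is a fibration, since it is equivariant for
the stabilizer of $W$ in $GL(F_6)$. So both sides of (\ref{codim}) equal the
codimension of the given relative position.

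\smallskip

\noindent{\it Step 2: the fibers.} Let $F_\bullet\in\Sigma_M\cap X$. By
(\ref{inc}), the scheme-theoretic fiber of $\pi$ over $F_\bullet$ is a product of
two factors. The first is the Grassmannian of the subspaces $L\supset H+F_6$, of
dimension $3a(2a-d)$. The second is the quiver Grassmannian of subrepresentations
$\cK\subset\cW$ of dimension $\alpha$. Its Zariski tangent space at $\cK$ is
$\Hom_\Gamma(\cK,\cW/\cK)$. In particular, $\beta:=\omega-\alpha=\alpha-\nu$ is
nonnegative.

The space $\ker d\pi$ is the Zariski tangent space of the fiber. So
$\cT(\Sigma_M)$ is a finite union of pieces $\cT_\gamma$, according to the rank
vector $\gamma$ of the component in $\Hom_\Gamma(\cK,\cW/\cK)$. By (\ref{codim})
and Lemma \ref{quiver}, a nonempty piece satisfies
\begin{equation}\label{first}
\dim\cT_\gamma\le\dim\Sigma+6a(2a-d)+2\langle\alpha,\beta\rangle
-\langle\alpha-\gamma,\beta-\gamma\rangle\,.
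\end{equation}

For arbitrary vectors $\mu$ and $\rho$, with the entries at $0$ and $0'$ set to
zero, we have
\begin{equation}\label{form}
\langle\mu,\rho\rangle=\mu_6\rho_6-\sum_{i=1}^6\mu_{i-1}s_i
-\sum_{i=1}^6\mu_{(i-1)'}s'_i\,,
\end{equation}
where $s_i=\rho_i-\rho_{i-1}$ and $s'_i=\rho_{i'}-\rho_{(i-1)'}$. This gives
$$
\langle\alpha,\beta\rangle=6a^2-6ad+a\big(\lambda(x)+\lambda(y)\big)\,.
$$
Now take $\rho=\beta-\gamma\ge0$, so that $\alpha-\gamma=\rho+\nu$. Since
$\sum s_i=\sum s'_i=\rho_6$, formula (\ref{form}) also gives
$$
\langle\rho,\rho\rangle=\frac12\sum_i(s_i^2+s_i'^2)\,,
$$
$$
\langle\nu,\rho\rangle=-\sum_i\Big(\nu_{i-1}-\frac d2\Big)s_i
-\sum_i\Big(\nu_{(i-1)'}-\frac d2\Big)s'_i\,.
$$
We substitute these expressions and (\ref{sigma}) into (\ref{first}). The terms
with $\lambda$ cancel, and we obtain
\begin{equation}\label{second}
\dim\cT_\gamma\le84a^2-d(a+d)+\Phi(x,s)+\Phi(y,s')\,,
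\end{equation}
where
$$
\Phi(x,s)=e(x)+\sum_{i=1}^6\Big[\Big(\nu_{i-1}-\frac d2\Big)s_i-\frac{s_i^2}2\Big]
$$
and $\Phi(y,s')$ is the same expression for the other arm of the quiver.

\smallskip

\noindent{\it Step 3: an inequality.} We claim that $\Phi(x,s)\le\frac34d^2$.
Since $s_1=\rho_1\ge0$, the summand with $i=1$ is nonpositive, and it vanishes
only for $s_1=0$. For $i\ge2$, the $i$-th summand is at most
$$
\frac12\Big(\nu_{i-1}-\frac d2\Big)^2=\frac{d^2}8-\frac12\,\nu_{i-1}(d-\nu_{i-1})\,,
$$
with equality only for $s_i=\nu_{i-1}-d/2$. Moreover,
$\sum_{i=1}^5\nu_i(d-\nu_i)=\sum_{j<k}(k-j)x_jx_k$. Hence
\begin{align}
\Phi(x,s)&\le\frac{5d^2}8+\sum_{j<k}\Big(1-\frac{k-j}2\Big)x_jx_k
\le\frac{5d^2}8+\frac12\sum_{j=1}^5x_jx_{j+1}\label{chain}\\
&\le\frac{5d^2}8+\frac12(x_1+x_3+x_5)(x_2+x_4+x_6)\le\frac{3d^2}4\,.\notag
\end{align}
The same bound holds for $\Phi(y,s')$. Thus (\ref{second}) becomes
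\begin{equation}\label{third}
\dim\cT_\gamma\le84a^2-\frac12\,d(2a-d)\,.
\end{equation}

\noindent{\it Step 4: the cases of equality.} Suppose that
$\dim\cT(\Omega_u)\ge84a^2$. The cell $\Omega_u$ lies in one stratum $\Sigma_M$.
For some $\gamma$, the part of $\cT_\gamma$ lying over $\Omega_u$ has dimension
at least $84a^2$. By (\ref{third}), either $d=0$ or $d=2a$, and all the
inequalities above are equalities.

Suppose that $d=0$. Then $s=s'=0$, so $\gamma=\alpha=\beta$. A pair of opposite
flags in $W=H$ gives the open orbit $O_{M_0}$ of $\Rep_\omega$. The set
$T_\alpha(M_0)$ is nonempty: in the notation of Section \ref{slice}, take
$K=\bigoplus K_i$ and a direct sum of isomorphisms $K_i\to R_i/K_i$. So the
preimage of $O_{M_0}$ is open and dense in the irreducible variety $T_\alpha$.
Equality in Lemma \ref{quiver} now forces $M\cong M_0$. Hence
$\Sigma_M=Y^\circ$ and $X_u=Y$.

Suppose that $d=2a$. Then $s_1=0$ and $\rho_2=s_2=x_1-a$. Since $\rho_2\ge0$ and
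$\beta_1=a-x_1\ge0$, we get $x_1=a$. Equality in the second inequality of
(\ref{chain}) gives $x_4=x_5=x_6=0$. Equality in the last one then gives $x_2=a$
and $x_3=0$. Therefore
$$
s=(0,0,a,a,a,a)=(a-x_1,\dots,a-x_6)\,.
$$
The same holds on the other arm, so $\rho=\beta$ and $\gamma=0$. The Grassmannian
of the subspaces $L$ is a reduced point when $d=2a$. Thus $\cT_\gamma$ consists
of zero tangent vectors, and $\dim\pi^{-1}(\Omega_u)\ge84a^2=\dim\tX$. This means
that $X_u=X$.\qed

\section{The Mather class of $X$}\label{class}

\begin{theorem}\label{formula}
For every $a\ge1$ we have $\pi_*\one=\Eu_X+C_a\one_Y$. Consequently,
\begin{equation}\label{mather}
\cMa(X)=\pi_*\big(c(T\tX)\cap[\tX]\big)-C_a\cdot c(TY)\cap[Y]\,.
\end{equation}
\end{theorem}
\proof By Lemma \ref{crit} and Theorem \ref{tech}, only $X$ and $Y$ can occur in
the expansion (\ref{nu}). The coefficient of $\Eu_X$ is $1$ because $\pi$ is
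birational, and $\Eu_Y=\one_Y$ because $Y$ is smooth. Thus
$\pi_*\one=\Eu_X+n_Y\one_Y$ for some integer $n_Y$.

We restrict this identity to the slice $V$. The set $V_0=X\cap V$ is the image of
$\cE$, so it is an irreducible cone. By the product structure described in
Section \ref{slice}, the restriction of $\Eu_X$ to $V$ is $\Eu_{V_0}$. For a
general linear form $\xi$, formula (\ref{link}) and Lemma \ref{local} give
$$
n_Y=(\pi_*\one)(0)-\int_{\{\xi=1\}}\pi_*\one\,d\chi
=\chi(Z)-\chi\big(\{\varepsilon\in\cE:\ \xi(\varepsilon)=1\}\big)\,.
$$
The last set is a bundle of affine spaces over $Z\setminus Z_\xi$. Hence
$n_Y=\chi(Z_\xi)$, which equals $C_a$ by Lemma \ref{zeros}. Applying $c_*$, we
obtain (\ref{mather}).\qed

\section{Bounds for the two terms}\label{bounds}

We begin with the negative term. Deducing large multiplicities from a comparison
of dimensions is a known method; see for instance \cite{PPY}.

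\begin{lemma}\label{lower}
We have $C_a\ge2^{-a}(7/5)^{a^2}$.
\end{lemma}
\proof Let $V_\kappa$ be the irreducible representation of $GL_{2a}$ with highest
weight $\kappa$, and put $Q=V_{(a^a)}$. Schubert classes and Schur functions have
the same structure constants. So $C_a$ is the multiplicity of $\det^{3a}$ in
$Q^{\otimes6}$. Write $Q^{\otimes3}=\bigoplus V_\kappa^{\oplus m_\kappa}$. Every
$\kappa$ occurring here lies in the rectangle with $2a$ rows and $3a$ columns.
Since $Q^*\cong Q\otimes\det^{-a}$, we have $C_a=\sum m_\kappa^2$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
(\dim Q)^6\le C_a\sum_\kappa(\dim V_\kappa)^2\,,
\end{equation}
where $\kappa$ runs over all partitions in the rectangle.

The representation of $GL_{4a}$ indexed by this rectangle restricts to
$GL_{2a}\times GL_{2a}$ as $\bigoplus_\kappa V_\kappa\otimes V_{\kappa^c}$, where
$\kappa^c$ is the complementary partition. As $\dim V_{\kappa^c}=\dim V_\kappa$,
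its dimension is the sum in (\ref{cs}). Weyl's dimension formula gives
$$
\dim Q=\prod_{p,q=1}^a\Big(1+\frac a{p+q-1}\Big)\,,\qquad
\sum_\kappa(\dim V_\kappa)^2=\prod_{i,j=1}^{2a}\Big(1+\frac{3a}{i+j-1}\Big)\,.
$$
In the second product, group the four factors with $i\in\{2p-1,2p\}$ and
$j\in\{2q-1,2q\}$. With $t=p+q-1$, their denominators are $2t-1$, $2t$, $2t$ and
$2t+1$. The product of these four factors is at most
$$
\Big(1+\frac{3a}{2t}\Big)^4\cdot\frac{4t^2}{4t^2-1}\,.
$$
For fixed $p$, the product over $q$ of the last fraction is smaller than
$\pi/2<2$, by Wallis' formula. Therefore
$$
C_a\ge2^{-a}\prod_{p,q=1}^a g\Big(\frac a{p+q-1}\Big)\,,\qquad
g(z)=\frac{(1+z)^6}{(1+3z/2)^4}\,.
$$
The function $g$ is increasing for $z>0$. All the arguments exceed $1/2$, and at
least half of them are at least $1$. Finally, $g(1/2)>1.2$ and $g(1)=1.6384$, so
$g(1/2)g(1)>(7/5)^2$.\qed

Next we bound the positive term. Let $b_u$ be the coefficient of $[X_u]$ in
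$\pi_*(c(T\tX)\cap[\tX])$.

\begin{lemma}\label{upper}
We have $\chi(\tX)<2^{44a}\chi(Y)<2^{76a}$. If $\dim X_u=j$, then
$|b_u|\le n^{5j}\chi(\tX)$.
\end{lemma}
\proof We have
$$
\chi(Y)=\prod_{i=1}^6\binom{2ia}{2a}\le6^{12a}<2^{32a}\,,
$$
and $\binom{(i+2)a}{2a}\le\binom{2ia}{2a}$ for $i\ge2$. So (\ref{euler}) gives
$$
\chi(\tX)/\chi(Y)\le7^{7a}\,6^{6a}\,2^{5a}\,2^{3a}<2^{44a}\,.
$$

Put $D=\dim\tX\le n^2$, and let $X^u$ be the opposite Schubert variety, of
codimension $j$. Then $b_u=\int_{\tX}c_{D-j}(T\tX)\,\pi^*[X^u]$. The diagonal
torus has $\chi(\tX)$ fixed points on $\tX$. Since $\tX$ lies in a product of
Grassmannians, the tangent weights at these points are roots $t_p-t_q$. We
compute $b_u$ by localization, and specialize $t_p=p$. The weights become nonzero
integers, so at each fixed point
$$
|c_{D-j}/c_D|\le\binom Dj\le n^{2j}\,.
$$
By Billey's formula \cite{Bi}, the restriction of $[X^u]$ to a fixed point is a
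sum of products of $j$ roots. The summands are indexed by certain subwords of
length $j$ in a word of length at most $n^2$. This restriction is thus at most
$n^{3j}$ in absolute value. Each fixed point therefore contributes at most
$n^{5j}$.\qed

\section{Mather classes with negative coefficients}\label{neg}

We can now prove the main result. Recall that $n=17a$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[{\rm(i)}] If $a\ge100$, the coefficient of the class of a point in
$\cMa(X)$ is negative. In particular, $\cMa(X)$ is not effective.
\item[{\rm(ii)}] If $a$ is sufficiently large, every Schubert variety
$X_u\subset Y$ with $\dim X_u\le a^2/(20\log n)$ occurs in $\cMa(X)$ with a
coefficient smaller than $-e^{a^2/3}$.
\end{enumerate}
\end{theorem}
\proof (i) By (\ref{mather}), the coefficient equals $\chi(\tX)-C_a\chi(Y)$.
Since $(7/5)^{100}>2^{48}$, Lemma \ref{lower} gives $C_a>2^{47a}$ for $a\ge100$.
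By Lemma \ref{upper}, $\chi(\tX)<2^{44a}\chi(Y)$.

(ii) The class $c(TY)\cap[Y]$ is the sum of the CSM classes of the Schubert cells
of $Y$. Each of these classes is a nonnegative combination of Schubert classes
\cite{AMSS}, and the class of $\Omega_u$ contains $[X_u]$ with coefficient $1$.
So the coefficient of $[X_u]$ in $c(TY)\cap[Y]$ is at least $1$. By
(\ref{mather}) and Lemmas \ref{lower} and \ref{upper}, its coefficient in
$\cMa(X)$ is at most
$$
b_u-C_a\le2^{76a}e^{a^2/4}-2^{-a}(7/5)^{a^2}\,.
$$
The assertion follows because $\log(7/5)>1/3$.\qed

\begin{corollary}\label{classical}
Let $G$ be a simple group of type $A_m$, $B_m$, $C_m$ or $D_m$. If $m\ge1700$,
the complete flag manifold of $G$ contains a Schubert variety whose Mather class
is not effective.

Moreover, there is an absolute constant $c>0$ with the following property. For
all sufficiently large $m$, the Schubert variety can be chosen so that its Mather
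class has a coefficient smaller than $-e^{cm^2}$ in every dimension
$j\le cm^2/\log m$.
\end{corollary}
\proof Take $a=\lfloor m/17\rfloor$, and let $p:Fl(\C^n)\to\cF$ be the projection
from the complete flag manifold. It is smooth, and its fiber has Euler
characteristic $k\ge1$. The preimage $X'=p^{-1}(X)$ is a Schubert variety with
$\Eu_{X'}=\Eu_X\circ p$. Hence
$$
p_*\cMa(X')=k\cdot\cMa(X)\,.
$$
The map $p_*$ sends the Schubert classes indexed by minimal coset representatives
bijectively to the Schubert classes of $\cF$, and kills all the others. So every
coefficient of $\cMa(X)$, multiplied by $k$, occurs in $\cMa(X')$ in the same
dimension.

The Dynkin diagram of $G$ contains a subdiagram of type $A_{n-1}$. This realizes
$Fl(\C^n)$ as a Schubert variety in the complete flag manifold of $G$, compatibly
with the Schubert cells. The Mather class of $X'$ does not depend on the ambient
manifold. Since $Y$ contains Schubert varieties of all dimensions up to $60a^2$,
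both assertions follow from Theorem \ref{main}.\qed

\begin{example}\rm
For $a=1$, the number $C_1=5$ is the degree of $\Gr(2,5)$. Thus $X$ is a Schubert
variety of dimension $84$ in a flag manifold of $\C^{17}$, and
$\Eu_X=\pi_*\one-5\cdot\one_Y$. For $a=100$ we get a Schubert variety of dimension
$840000$ in the manifold of flags of dimensions $200,400,\dots,1200$ in
$\C^{1700}$. The degree of its zero-dimensional Mather class is smaller than
$-2^{4699}\chi(Y)$.
\end{example}

\begin{remark}\rm
We have not tried to optimize the bound $1700$. Our argument does not determine
the smallest rank in which positivity fails. It also leaves aside the exceptional
groups and the type $A$ flag manifolds with two to five steps.
\end{remark}

\end{document}
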